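\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[hidelinks]{hyperref}

\title{A $13/4$-Approximation Algorithm for the\\ $k$-Delivery Traveling Salesman Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $k$-delivery TSP, every point of a metric space offers or requests one unit of a single commodity, and a vehicle that holds at most $k$ units must meet all requests on a shortest possible closed route. The best previous approximation factor for general $k$ is $4$, due to \citet{HZ26}. Like the earlier $5$-approximation of \citet{CKR01}, their algorithm cuts a TSP tour into segments worth half a vehicle load and matches the segments, and it has to travel parts of the tour twice. We cut the tour only where the vehicle would overflow or run out of items, and we match the cut points themselves. Every tour edge is then used once, and a flow argument bounds the cost of the matching. This gives a $13/4$-approximation algorithm. We also show that forbidding intermediate storage at most doubles the optimal cost, and that the version with storage has a $3$-approximation algorithm.
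\end{abstract}

\section{Introduction}\label{sec:introduction}

Moving a single commodity from places that have it to places that need it is a basic task in vehicle routing with pickups and deliveries. It comes in two versions. A \emph{preemptive} tour may leave items at intermediate points and collect them again later. A \emph{nonpreemptive} tour keeps each item on board until its final delivery. Our main algorithm produces nonpreemptive tours, and we measure them against the best preemptive tour, so its guarantee applies to both versions of the $k$-delivery traveling salesman problem ($k$-delivery TSP).

\paragraph{Problem statement.}
The input consists of a set $V=V^+\cup V^-$ of $N$ points, symmetric nonnegative distances $c$ that obey the triangle inequality, and an integer capacity $k\geq1$. The sets $V^+$ and $V^-$ are disjoint and have the same size. A \emph{positive} point $v\in V^+$ initially holds one item and has supply $b(v)=1$. A \emph{negative} point $v\in V^-$ must end up with one item and has supply $b(v)=-1$. Items are interchangeable. A tour is a closed walk of a vehicle that never carries more than $k$ items and leaves one item at every negative point. The vehicle may begin anywhere, and it begins and ends empty. We seek a tour of minimum length, also called its cost. Since there are only $N/2$ items, we assume $k\leq N/2$.

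Throughout, $T^*$ is the cost of an optimal TSP tour on $V$, and $B$ is the minimum cost of a perfect matching between $V^+$ and $V^-$.

\paragraph{Related work.}
The problem contains the metric TSP and is therefore NP-hard. When all positive points coincide, its nonpreemptive version is the capacitated vehicle routing problem with unit demands. For that case, \citet{HR85} turned a TSP tour of cost $T$ into a solution of cost at most $T+2B/k$ by cutting it into groups of $k$ customers and averaging over the position of the first cut. With an $\alpha$-approximate TSP tour this gives the ratio $\alpha+1$, which \citet{BTV23} lowered by a small constant.

For general instances, \citet{CM99} obtained the factor $9.5$ by cutting separate tours of $V^+$ and $V^-$ into full loads and matching these loads. They also gave a $2$-approximation for $k=1$. \citet{AB99} reached $7-3/k$. They gave a second algorithm as well, whose ratio grows logarithmically with $k$ and is good for very small capacities. \citet{CKR01} worked with one tour of all points, cut it according to the cumulative supply modulo $k/2$, and matched segments of opposite signs. They obtained the factor $5$ for even $k$ and bounded the \emph{preemption gap}, the worst ratio between the nonpreemptive and preemptive optima, by $4$.

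The work closest to ours is that of \citet{HZ26}. They kept the partition and matching of \citet{CKR01}, arranged the segments and matching edges into cycles, and joined the cycles. For the joining they observed that a cycle stays feasible if it is run backward and each load $q$ is replaced by $k-q$. For $k\geq2$ and $h=\lfloor k/2\rfloor$, their tour costs at most $(2-\frac1{2h})T+B/h$. This gives a $4$-approximation and a preemption gap of at most $3$.

More is known on special networks. The problem is polynomially solvable on paths and NP-hard on trees~\citep{WLX06}, where a $5/3$-approximation is available~\citep{BH12}.

In the bound of \citet{HZ26}, about $T/2$ pays for travel that repeats parts of the TSP tour, and about another $T/2$ comes from the estimate of the matching. We ask whether these two losses can be avoided. It turns out that exactly one of them can.

\paragraph{Our results.}
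From any TSP tour of cost $T$ we construct a nonpreemptive tour of cost at most
\[
\frac32T+\frac{2B}{k}.
\]
This gives a $13/4$-approximation in $O(N^3)$ time, and more generally the ratio $1+3\alpha/2$ (Theorem~\ref{thm:main}). The same algorithm converts any preemptive tour into a nonpreemptive one of at most twice the cost, so the preemption gap is at most $2$ (Theorem~\ref{thm:gap}). A different algorithm gives a $3$-approximation when preemption is allowed (Theorem~\ref{thm:preemptive}). Finally, the coefficient $3/2$ in the displayed bound cannot be lowered while the term $2B/k$ is kept, even for preemptive tours (Theorem~\ref{thm:tight}). The guarantees hold for every $k$, although for the very smallest capacities the specialized algorithms of \citep{CM99,AB99} remain preferable.

\section{Algorithmic Framework}\label{sec:outline}
\subsection{Overview of the Algorithm}\label{sec:overview}

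The algorithm receives a TSP tour on $V$, called the \emph{reference tour}, whose cost we denote by $T$. As in \citep{CKR01,HZ26}, the cuts are determined by the cumulative supply along this tour. Our modulus is the full capacity $k$, so odd and even capacities are treated alike. There are three steps.

\paragraph{Step 1. Cut the reference tour and match the cut points.}
Imagine a vehicle that follows the reference tour and counts its load modulo $k$. We cut the tour at each point where the count wraps around. At such a point the vehicle either has $k$ items to get rid of or needs $k$ new ones. We compute a minimum-cost perfect matching between the cut points of the two kinds. We try all $k$ initial values of the count and keep the one with the cheapest matching.

\paragraph{Step 2. Form cycles from the segments and the matching.}
Each matching edge is used twice, once by a full vehicle and once, in the opposite direction, by an empty one. These trips link the segments into cycles along which the load is consistent.

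\paragraph{Step 3. Merge the cycles.}
The cycles meet at the cut points, where the vehicle is empty or full. After reversing one of two meeting cycles if necessary, we splice them together. No travel is added in this step.

\medskip
Section~\ref{sec:partition} defines Step~1. Sections~\ref{sec:cycles} and~\ref{sec:assembly} carry out Steps~2 and~3, and Section~\ref{sec:analysis} bounds the cost.

\subsection{Tour Partitioning and Matching}\label{sec:partition}

Let the reference tour visit $v_1,\ldots,v_N$ in this order, and let $e_j$ be its edge from $v_j$ to $v_{j+1}$, where $v_{N+1}=v_1$. For a \emph{shift} $s\in\{0,\ldots,k-1\}$ and $0\leq j\leq N$, define
\[
r_s(j)=\bigl(s+b(v_1)+\cdots+b(v_j)\bigr)\bmod k\ \in\{0,\ldots,k-1\}.
\]
The total supply is zero, so $r_s(0)=r_s(N)=s$. We think of $r_s(j)$ as the load on $e_j$.

A positive point $v_j$ with $r_s(j-1)=k-1$ is an \emph{overflow point}. A negative point $v_j$ with $r_s(j-1)=0$ is an \emph{underflow point}. Both are called \emph{cut points}. Let $w_s(v)$ be $1$ at overflow points, $-1$ at underflow points, and $0$ elsewhere. Then
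\begin{equation}\label{eq:wrap}
r_s(j)-r_s(j-1)=b(v_j)-k\,w_s(v_j)\qquad(1\leq j\leq N).
\end{equation}
Summing over $j$ shows that there are as many overflow points as underflow points. Let $M_s$ be the minimum cost of a perfect matching between these two sets, with $M_s=0$ if they are empty. The algorithm fixes a shift $s$ that attains
\[
M=\min_{0\leq s<k}M_s,
\]
together with a matching of this cost.

If this shift has no cut point, then by~\eqref{eq:wrap} the numbers $r_s(j)-\min_i r_s(i)$ are valid loads for serving all points in the order of the reference tour. One of these loads is zero, and starting there gives a nonpreemptive tour of cost $T$. The algorithm returns this tour. In the next two sections we therefore assume that cut points exist. There are then at least two of them, and we call the part of the reference tour from one cut point to the next a \emph{segment}. Every edge $e_j$ lies in exactly one segment.

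\section{Constructing and Reversing Cycles}\label{sec:cycles}
\subsection{Constructing Loaded Cycles}\label{sec:cycle-construction}

A \emph{state} is a pair $(x,q)$ consisting of a position $x\in V$ and a load $q\in\{0,\ldots,k\}$. There are three kinds of operations:
\begin{itemize}
\item a move $(x,q)\to(y,q)$, of cost $c(x,y)$;
\item a pickup $(x,q)\to(x,q+1)$, where $x\in V^+$;
\item a delivery $(x,q)\to(x,q-1)$, where $x\in V^-$.
\end{itemize}
A pickup or delivery at $x$ costs nothing and \emph{serves} $x$. A \emph{route} is a sequence of states linked by operations, so it respects the capacity by definition. A \emph{loaded cycle} is a route that ends in its first state, and it may be restarted from any of its states. A loaded cycle that serves every point exactly once and contains a state of load $0$ is a nonpreemptive tour.

We turn each segment into a route that follows it in the direction of the reference tour and serves all its interior points. Its ends are treated as follows.
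\begin{center}
\begin{tabular}{@{}lll@{}}
\hline
Cut point & Segment ending there & Segment starting there\\
\hline
Overflow point $u$ & serves $u$ and ends in $(u,k)$ & starts in $(u,0)$, does not serve $u$\\
Underflow point $v$ & ends in $(v,0)$, does not serve $v$ & starts in $(v,k)$ and serves $v$\\
\hline
\end{tabular}
\end{center}
For each matching edge between an overflow point $u$ and an underflow point $v$, we add the two moves
\[
(u,k)\to(v,k)\qquad\text{and}\qquad(v,0)\to(u,0),
\]
which we call \emph{transfers}.

\begin{lemma}[Decomposition into loaded cycles]\label{lem:cycles}
The segments and transfers can be partitioned into loaded cycles. Together these cycles serve every point exactly once and cost $T+2M$.
\end{lemma}

\begin{proof}
We first check that a segment is a route with load $r_s(j)$ on each of its edges $e_j$. It leaves an overflow point $v_j$ with load $0=r_s(j)$, and it leaves an underflow point $v_j$ with load $k-1=r_s(j)$. At an interior point, \eqref{eq:wrap} shows that $r_s$ changes exactly as the load does. The segment therefore reaches an overflow point with load $k-1$, which the pickup raises to $k$, or it reaches an underflow point with load $0$. This agrees with the table.

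Now consider the states $(x,0)$ and $(x,k)$, where $x$ ranges over the cut points. Every segment and every transfer leads from one such state to another. At an overflow point $u$, the state $(u,k)$ ends one segment and starts one transfer, while $(u,0)$ ends one transfer and starts one segment. At an underflow point the roles of $0$ and $k$ are exchanged. Thus each of these states is entered once and left once, and the segments and transfers form disjoint loaded cycles.

A cut point is served by exactly one of its two segments, and any other point is served by the segment containing it. The segments cost $T$ in total and the transfers cost $2M$.
\end{proof}

\subsection{Reversing a Cycle}\label{sec:reversal}

Call a cut point $x$ an \emph{anchor} of a loaded cycle if the cycle contains $(x,0)$ or $(x,k)$. The following symmetry is taken from \citet[Section~3.2]{HZ26}.

\begin{lemma}[Reversal]\label{lem:reversal}
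List the states of a loaded cycle in reverse order and replace each $(x,q)$ by $(x,k-q)$. The result is a loaded cycle with the same cost, the same served points, and the same anchors.
\end{lemma}

\begin{proof}
A move becomes a move along the same edge in the opposite direction. A pickup $(x,q)\to(x,q+1)$ becomes $(x,k-q-1)\to(x,k-q)$, which is again a pickup at $x$. In the same way a delivery remains a delivery. The map $q\mapsto k-q$ preserves both $\{0,\ldots,k\}$ and $\{0,k\}$.
\end{proof}

\section{Joining the Cycles into a Tour}\label{sec:assembly}

Start with the cycles of Lemma~\ref{lem:cycles}. As long as two different cycles have a common anchor $x$, merge them as follows. Reverse one of them, if necessary, so that both contain the same state $(x,q)$ with $q\in\{0,k\}$. Restart both from this state and run one after the other. This is the splicing argument familiar from Kotzig's theorem on alternating Euler tours~\citep{Kotzig68}.

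\begin{lemma}[Feasibility and cost of the assembly]\label{lem:assembly}
The merging ends with a single loaded cycle. Either this cycle or its reversal is a nonpreemptive tour, and its cost is $T+2M$.
\end{lemma}

\begin{proof}
Each merge reduces the number of cycles by one. By Lemma~\ref{lem:reversal}, it changes neither the total cost nor the number of times a point is served. The anchor set of the new cycle is the union of the two old anchor sets.

When the process stops, the anchor sets of the remaining cycles are nonempty and pairwise disjoint. Two consecutive cut points on the reference tour are both anchors of the initial cycle that contains the segment between them. They are therefore anchors of the same final cycle. Going around the reference tour, we see that one final cycle has all cut points as anchors, so there is no other final cycle.

This cycle serves every point exactly once and costs $T+2M$ by Lemma~\ref{lem:cycles}. It has an anchor, so it or its reversal contains a state of load $0$. The vehicle starts in that state.
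\end{proof}

\section{Analysis}\label{sec:analysis}

Whether or not the chosen shift has cut points, the returned tour has cost
\begin{equation}\label{eq:cost}
W=T+2M.
\end{equation}
We bound $M$ by means of flows. A \emph{flow} is a finite family of arcs between points, with repetitions allowed, each carrying a real value of either sign. Its \emph{net outflow} at $x$ is the total value on arcs leaving $x$ minus the total value on arcs entering $x$. An arc from $x$ to $y$ with value $f$ costs $c(x,y)|f|$. Adding the same constant to the values of all arcs of a closed walk does not change any net outflow.

We need two known facts. The first is standard, and the second appears in \citep{HZ26}; see also \citep{CKR01}. Appendix~\ref{app:flows} contains short proofs.

\begin{lemma}[From flows to matchings]\label{lem:flow}
Let $P$ and $Q$ be disjoint sets of points and let $\lambda>0$. Suppose a flow of cost $A$ has net outflow $\lambda$ at each point of $P$, $-\lambda$ at each point of $Q$, and $0$ elsewhere. Then there is a perfect matching between $P$ and $Q$ of cost at most $A/\lambda$.
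\end{lemma}

\begin{lemma}[Lower bounds]\label{lem:lower}
The steps of a preemptive tour, with the loads as values, form a flow with net outflow $b$. If the tour has cost $C$, then $T^*\leq C$ and $2B\leq kC$.
\end{lemma}

The next lemma is the main estimate. It reads the residues $r_s(j)$ as a flow that concentrates all supply at the cut points, much as in the redistribution lemma of \citet{GKR03} for network design. Because the reference tour is closed, we can center this flow around zero, which roughly halves its cost.

\begin{lemma}[Matching cost bound]\label{lem:matching}
The matching chosen in Step~1 satisfies
\[
M\leq\frac Bk+\frac{\lfloor k^2/4\rfloor}{k^2}\,T\leq\frac Bk+\frac T4.
\]
\end{lemma}

\begin{proof}
Let $h=\lfloor k/2\rfloor$ and fix any shift $s$. Take a minimum-cost perfect matching between $V^+$ and $V^-$, and send one unit along each of its edges from the positive to the negative end. This flow has net outflow $b$ and cost $B$. In addition, put the value $h-r_s(j)$ on each arc $e_j$ of the reference tour. By~\eqref{eq:wrap}, the combined flow has net outflow
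\[
b(v_j)+\bigl(h-r_s(j)\bigr)-\bigl(h-r_s(j-1)\bigr)=k\,w_s(v_j)
\]
at $v_j$. Lemma~\ref{lem:flow} with $\lambda=k$ gives
\begin{equation}\label{eq:fixed-shift}
kM_s\leq B+\sum_{j=1}^N c(e_j)\,|h-r_s(j)|.
\end{equation}
For fixed $j$, the residue $r_s(j)$ takes each value in $\{0,\ldots,k-1\}$ exactly once as $s$ varies. The sum $\sum_{r=0}^{k-1}|h-r|$ equals $h^2$ if $k=2h$ and $h(h+1)$ if $k=2h+1$. In both cases it is $\lfloor k^2/4\rfloor$. Summing~\eqref{eq:fixed-shift} over all shifts yields
\[
k^2M\leq k\sum_{s=0}^{k-1}M_s\leq kB+\lfloor k^2/4\rfloor\,T.\qedhere
\]
\end{proof}

Together with~\eqref{eq:cost}, this proves
\begin{equation}\label{eq:main-bound}
W\leq\frac32T+\frac{2B}k.
\end{equation}

\begin{theorem}[$13/4$-approximation guarantee]\label{thm:main}
For every capacity $k\geq1$, if the reference tour costs at most $\alpha T^*$, then the algorithm returns a nonpreemptive tour of cost at most $1+3\alpha/2$ times the preemptive optimum. In particular, the $k$-delivery TSP has a deterministic polynomial-time $13/4$-approximation algorithm.
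\end{theorem}

\begin{proof}
Let $C$ be the preemptive optimum, which is at most the nonpreemptive optimum. By~\eqref{eq:main-bound} and Lemma~\ref{lem:lower},
\[
W\leq\frac32\alpha T^*+\frac{2B}k\leq\left(\frac{3\alpha}2+1\right)C.
\]
The algorithm of \citet{Christofides76} provides $\alpha=3/2$, for which the factor is $13/4$. The running time is bounded below.
\end{proof}

Any better TSP algorithm can be substituted. The deterministic algorithm of \citet{KKO23}, whose ratio is an absolute constant smaller than $3/2$, gives a ratio slightly below $13/4$. In Euclidean space of fixed dimension, the approximation scheme of \citet{Arora98} gives the ratio $5/2+\varepsilon$ for every fixed $\varepsilon>0$.

We count arithmetic operations on a given distance matrix. Finding the cut points for all shifts takes $O(kN)$ time. Let $n_s$ be the number of overflow points for shift $s$. Each positive point is an overflow point for exactly one shift, so $\sum_s n_s=N/2$. The Hungarian method therefore computes all $k$ matchings in $O(\sum_s n_s^3)=O(N^3)$ time. The loaded cycles have $O(N)$ states in total. There are fewer than $N$ merges, and each can be found and performed in $O(N)$ time. Including Christofides' algorithm, the total time is $O(N^3)$.

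\paragraph{The Preemption Gap}

When the reference tour is taken from a preemptive tour, the two flows in the proof of Lemma~\ref{lem:matching} can be placed on the same arcs. They then partly cancel, and the term $T/4$ disappears.

\begin{theorem}[Twofold conversion guarantee]\label{thm:gap}
Any preemptive tour of cost $C$ can be converted in polynomial time into a nonpreemptive tour of cost at most $2C$. Hence the preemption gap is at most $2$.
\end{theorem}

\begin{proof}
Let step $t$ of the given tour have length $c_t$ and load $q_t\in\{0,\ldots,k\}$. Mark the first visit to each point, and let $v_1,\ldots,v_N$ be the points in the order of their marked visits. Run the algorithm with this reference tour. Its cost is $T\leq C$ by the triangle inequality.

Let $j(t)=j$ if step $t$ lies between the marked visits to $v_j$ and $v_{j+1}$, read cyclically. The steps with $j(t)=j$ form a walk with the same ends as $e_j$. By~\eqref{eq:wrap}, the values $r_s(j(t))$ on the steps thus form a flow with net outflow $b-kw_s$. The values $q_t$ have net outflow $b$ by Lemma~\ref{lem:lower}. Since the tour is closed, the values $q_t-r_s(j(t))-\frac12$ have net outflow $kw_s$, and Lemma~\ref{lem:flow} gives
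\[
kM_s\leq\sum_t c_t\left|q_t-r_s(j(t))-\tfrac12\right|.
\]
For every integer $q$ with $0\leq q\leq k$,
\[
\sum_{r=0}^{k-1}\left|q-r-\tfrac12\right|=\frac{q^2+(k-q)^2}2\leq\frac{k^2}2.
\]
Summing over the shifts, we obtain $k^2M\leq k^2C/2$. Therefore $W=T+2M\leq2C$.
\end{proof}

\paragraph{The Preemptive Version}

If the output may use storage, a minimum spanning tree can take the place of the reference tour. Full loads travel on direct edges, and the tree carries the remainders.

\begin{theorem}[$3$-approximation with preemption]\label{thm:preemptive}
A preemptive tour of cost at most $2T^*+2B/k$, and hence at most three times the preemptive optimum, can be computed in polynomial time.
\end{theorem}

The proof is in Appendix~\ref{app:preemptive}.

\paragraph{Tightness of the Cost Bound}

Applied to an optimal TSP tour, \eqref{eq:main-bound} shows that every instance has a nonpreemptive tour of cost at most $\frac32T^*+2B/k$. The coefficient of $T^*$ is best possible. In particular, the bound $T^*+2B/k$ for a single depot~\citep{HR85} does not extend to the $k$-delivery TSP.

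\begin{theorem}[Tightness]\label{thm:tight}
For every $\varepsilon\in(0,1)$ there is an instance in which every tour, preemptive or not, costs at least $(\frac32-\varepsilon)T^*+2B/k$.
\end{theorem}

Appendix~\ref{app:tight} gives the construction. This theorem concerns inequality~\eqref{eq:main-bound}; it does not say that the ratio $13/4$ is optimal.

\section{Conclusions}

Cutting a TSP tour where the load wraps around modulo $k$ lowers the approximation factor for the $k$-delivery TSP from $4$ to $13/4$, and the bound on the preemption gap from $3$ to $2$. We do not know the exact gap, or whether nonpreemptive tours also admit a $3$-approximation. A nonpreemptive ratio well below $5/2$ would improve the known bounds for capacitated vehicle routing with unit demands~\citep{BTV23}.

\section*{AI Usage Statement}
The results and text of this paper were produced by an AI model. The proofs have not been refereed or formally verified.

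\appendix
\section{Omitted Proofs}\label{app:proofs}
\subsection{Flows and Lower Bounds}\label{app:flows}

\begin{proof}[Proof of Lemma~\ref{lem:flow}]
The net outflows sum to zero, so $|P|=|Q|$, and we may assume that these sets are nonempty. Reverse each arc of negative value and negate its value. This preserves the cost and the net outflows. Decompose the resulting nonnegative flow into directed cycles and directed paths from $P$ to $Q$. Let $\lambda\mu_{uv}$ be the total value of the paths from $u\in P$ to $v\in Q$. The matrix $(\mu_{uv})$ is doubly stochastic, and the triangle inequality gives $\sum_{u,v}\mu_{uv}c(u,v)\leq A/\lambda$. By the Birkhoff--von Neumann theorem, $(\mu_{uv})$ is a convex combination of permutation matrices. One of them describes a perfect matching of cost at most $A/\lambda$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
The vehicle begins and ends empty. Thus the number of items it carries away from a point $x$, minus the number it brings to $x$, equals the initial stock at $x$ minus the final stock. This difference is $b(x)$.

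The tour visits every point, so shortcutting it gives $T^*\leq C$. Now subtract $k/2$ from the load on every step. The net outflow is still $b$ because the tour is closed, and all values lie in $[-k/2,k/2]$. This flow costs at most $kC/2$, so Lemma~\ref{lem:flow} with $\lambda=1$ gives $B\leq kC/2$.
\end{proof}

These arguments, and the proofs of Theorems~\ref{thm:main} and~\ref{thm:gap}, remain valid if the preemptive tour may also store items at locations of a larger metric space. Such locations have $b=w_s=0$.

\subsection{Proof of Theorem~\ref{thm:preemptive}}\label{app:preemptive}

We first find a cheap connected network in which each arc carries at most one vehicle load. We then order the trips so that items are present when they are needed. Combining a tree with fully loaded direct connections is a known device in capacitated network design~\citep{HRS04}.

\begin{lemma}[A network of single loads]\label{lem:network}
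In polynomial time one can find a weakly connected acyclic directed multigraph $H$ on $V$, of total length at most $T^*+B/k$, and a flow on $H$ with values in $\{0,\ldots,k\}$ and net outflow $b$.
\end{lemma}

\begin{proof}
Take a minimum spanning tree, which has length at most $T^*$, and root it arbitrarily. For a tree edge $e$, let $S_e$ be the set of points below $e$, and write $b(S_e)$ for their total supply. Take also a minimum-cost perfect matching between $V^+$ and $V^-$, with each edge directed from its positive end $u$ to its negative end $v$. Define a matrix $R$, with a row for each tree edge and a column for each matching edge, by
\[
R_{e,uv}=[u\in S_e]-[v\in S_e],
\]
where the brackets denote indicators. Column $uv$ is the signed incidence vector of the tree path from $u$ to $v$. Thus $R$ is a network matrix and is totally unimodular~\citep[Chapter~19]{Schrijver86}. Consequently, the polytope given by
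\[
0\leq\xi\leq1,\qquad
\left\lfloor\frac{b(S_e)}k\right\rfloor\leq(R\xi)_e\leq\left\lceil\frac{b(S_e)}k\right\rceil
\quad\text{for all tree edges }e
\]
has integral vertices. Row $e$ of $R$ sums to $b(S_e)$, so the vector with all entries $1/k$ is feasible. By linear programming we find a feasible $0$--$1$ vector $\xi$ with $\sum_{uv}c(u,v)\xi_{uv}\leq B/k$.

Let $H$ consist of the tree edges and the matching edges with $\xi_{uv}=1$, keeping parallel copies. Send $k$ units along each selected matching edge. On each tree edge $e$, directed out of $S_e$, put the value $b(S_e)-k(R\xi)_e$. This is an integer of absolute value less than $k$. The net outflow from every set $S_e$ is now $b(S_e)$, and that from $V$ is $0=b(V)$. Subtracting the equations for the subtrees of its children shows that each point $x$ has net outflow $b(x)$.

Reverse the arcs of negative value and negate their values. While there is a directed cycle of positive values, subtract its minimum value from all its arcs. Each such step makes one more value zero, and the arcs of positive value end up acyclic. Finally, direct all edges of value zero consistently with a topological order of the positive arcs. No edge is deleted, so $H$ remains connected.
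\end{proof}

\begin{lemma}[Ordering the trips]\label{lem:order}
Let $H$ be a weakly connected acyclic directed multigraph and let $x$ be one of its vertices. In polynomial time one can find a closed walk starting at $x$ with the following properties.
\begin{enumerate}
\item Every arc is traversed once forward and once backward.
\item At every vertex, the forward traversals of all entering arcs precede the forward traversal of any leaving arc.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the number of vertices. For one vertex the empty walk suffices. Otherwise, let $v$ be a vertex with no leaving arc. Every weak component of $H-v$ has an arc to $v$. For each component that does not contain $x$, reserve one such arc, and apply the induction hypothesis to the component, starting at the tail of that arc. If $x\neq v$, apply it also to the component containing $x$, starting at $x$.

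For each unreserved arc from a vertex $u$ to $v$, insert a trip along this arc and back at the last visit to $u$ in the walk given by induction. For each reserved arc, put its backward traversal before the walk of its component and its forward traversal after it. This makes that walk a closed walk starting at $v$. If $x=v$, concatenate these closed walks. If $x\neq v$, insert them at a visit to $v$ in the extended walk of the component of $x$. Such a visit exists because this component has an unreserved arc to $v$.

The first property is clear, and the second is vacuous at $v$. For $u\neq v$, all arcs entering $u$ lie in its component. The order of the traversals within that component is unchanged, and all new forward traversals out of $u$ are placed at the last visit to $u$ in the inductive walk. By then every entering arc has been traversed forward, so the second property holds at $u$. The recursion makes one call per vertex and hence takes polynomial time.
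\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:preemptive}]
Follow the walk of Lemma~\ref{lem:order} in the network of Lemma~\ref{lem:network}. On a forward traversal, carry as many items as the value of the arc, and unload them all at its head. On a backward traversal, travel empty.

Before any item leaves a point $x$, its entire inflow has arrived. The outflow of $x$ equals its inflow plus $b(x)$, so its stock suffices for all departures. In the end one item remains at each negative point and none at a positive point. This is a feasible preemptive tour of cost at most $2(T^*+B/k)$. By Lemma~\ref{lem:lower}, this is at most three times the preemptive optimum.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tight}}\label{app:tight}

The instance consists of two paths joined by long links. The length of the links forces the vehicle to cross them almost always full in one direction and empty in the other. The links are arranged so that the crossings cannot be well placed on both paths at once.

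\paragraph{The instance.}
Let $k$ be a large even integer, and put $K=k^5$ and $D=k^4$. Split the indices $0,\ldots,K-1$ into $k^3$ consecutive \emph{blocks} of size $k^2$. Define a permutation $\pi$ that preserves each block by
\[
\pi(pk^2+ak+a')=pk^2+a'k+a\qquad(0\leq p<k^3,\ \ 0\leq a,a'<k).
\]
Take a path $X$ of positive points $x_0,\ldots,x_{K-1}$ and a path $Y$ of negative points $y_0,\ldots,y_{K-1}$, both with edges of length one. Join each $x_i$ to $y_{\pi(i)}$ by a \emph{link} of length $D$, and let $c$ be the shortest-path metric. Then $B=KD$. Since $\pi$ fixes $0$ and $K-1$, we also have $T^*\leq2K+2D=2K(1+1/k)$. It therefore suffices to prove that every preemptive tour has cost
\begin{equation}\label{eq:tight-goal}
C\geq\frac{2B}k+3K-O(k^4),
\end{equation}
where all implied constants in this proof are absolute.

\paragraph{Travel on the links.}
Replace each step of the tour by a shortest path in the graph. The \emph{waste} of a link traversal with load $q$ is $k-q$ if it goes from $X$ to $Y$, and $q$ if it goes from $Y$ to $X$. It is a nonnegative integer. Let $\omega$ be the total waste, and let $\ell$ be the number of link traversals in each direction. A net total of $K$ items moves from $X$ to $Y$, so $K=\ell k-\omega$. The link traversals thus cost
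\[
2\ell D=\frac{2B}k+2k^3\omega.
\]
If $\omega\geq\frac32k^2$, then \eqref{eq:tight-goal} follows. Assume from now on that $\omega<\frac32k^2$, so that $\ell=O(k^4)$. We show that the travel on $X$ and $Y$ costs at least $3K-O(k^4)$.

\paragraph{Travel on one path.}
Let $z_i$ be the number of traversals of the link at $x_i$. Put $Z_i=z_0+\cdots+z_i$, and let $\omega_i$ be the total waste of these $Z_i$ traversals, with $Z_{-1}=\omega_{-1}=0$. For $-1\leq i<K$, define
\[
m_i=i+1+\omega_i,\qquad\delta_i=Z_i-2\lfloor m_i/k\rfloor-1.
\]
For $0\leq i<K-1$, let $\nu_i$ be the number of traversals of the edge $x_ix_{i+1}$, and put $\nu_{K-1}=0$.

Fix $0\leq i<K$. The loads minus $k/2$ form a flow whose net outflow from $\{x_0,\ldots,x_i\}$ is $i+1$. Each of the $Z_i$ link traversals contributes $k/2$ minus its waste to this outflow. Each of the $\nu_i$ path traversals contributes at most $k/2$ in absolute value. Hence
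\[
\nu_i\geq\left|Z_i-\frac{2m_i}k\right|
=\left|\delta_i+1-2\left(\frac{m_i}k-\left\lfloor\frac{m_i}k\right\rfloor\right)\right|
\geq|\delta_i|-1,
\]
and the last inequality is strict unless $k$ divides $m_i$. A closed walk crosses every cut an even number of times, so $\nu_i\equiv Z_i\equiv|\delta_i|-1\pmod2$. It follows that $\nu_i\geq|\delta_i|+1$ whenever $k$ does not divide $m_i$. The integers $m_0,\ldots,m_{K-1}$ are strictly increasing and lie in $[1,\ell k]$, so at most $\ell$ of them are divisible by $k$. Therefore the travel on $X$ costs at least $K+\sum_{i=0}^{K-1}|\delta_i|-2\ell$.

Define $z'_i$ and $\delta'_i$ in the same way for $Y$. The same argument applies with inflow in place of outflow. The travel on the two paths together costs at least
\begin{equation}\label{eq:path-cost}
2K+\Delta-4\ell,\qquad\text{where}\quad\Delta=\sum_{i=0}^{K-1}\bigl(|\delta_i|+|\delta'_i|\bigr).
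\end{equation}

\paragraph{Comparing the two paths.}
Call a block \emph{clean} if all traversals of its links have waste zero. At least $k^3-\omega$ blocks are clean. For $i$ in a clean block we have $m_i=m_{i-1}+1$, and the same holds on $Y$. So each clean block has residues $\sigma,\tau\in\{0,\ldots,k-1\}$ such that, for all its indices $i$,
\begin{equation}\label{eq:increments}
\delta_i-\delta_{i-1}=z_i-2[i\equiv\sigma],\qquad
\delta'_i-\delta'_{i-1}=z'_i-2[i\equiv\tau],
\end{equation}
where congruences are modulo $k$.

Let $g(u)$ be the distance from a real number $u$ to the nearest multiple of $k$. This function is even, $k$-periodic, and $1$-Lipschitz. On a clean block with residues $\sigma$ and $\tau$, set
\begin{align*}
\varphi(i)&=g(i-\sigma)-g(i/k-\tau)+g(\tau)-g(\sigma),\\
\psi(i)&=g(i-\tau)-g(i/k-\sigma)+g(\sigma)-g(\tau).
\end{align*}
Set $\varphi=\psi=0$ on all other blocks and at $i=K$. Both formulas vanish at every multiple of $k^2$. Hence $\varphi$ and $\psi$ vanish at $0$ and $K$, and they change by at most $1+1/k$ between consecutive indices, including at block boundaries. Summation by parts gives
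\begin{equation}\label{eq:by-parts}
\Lambda:=\sum_{i=0}^{K-1}\Bigl(\varphi(i)(\delta_i-\delta_{i-1})+\psi(i)(\delta'_i-\delta'_{i-1})\Bigr)
\leq\left(1+\frac1k\right)\Delta.
\end{equation}

We now bound $\Lambda$ from below by substituting~\eqref{eq:increments}. For $i=pk^2+ak+a'$ in a clean block,
\[
\varphi(i)+\psi(\pi(i))
=g(a'-\sigma)-g\!\left(a'+\tfrac ak-\sigma\right)+g(a-\tau)-g\!\left(a+\tfrac{a'}k-\tau\right)\geq-2.
\]
Since $z'_{\pi(i)}=z_i$ and $\sum_i z_i=2\ell$, the terms involving $z_i$ and $z'_i$ contribute at least $-4\ell$ to $\Lambda$.

Next, $g(u)+g(u+k/2)=k/2$ for all $u$, and $k$ is even. Thus $\sum_{a=0}^{k-1}g(u+a)=k^2/4$ for all $u$. Summing within one clean block, we get
\[
\sum_{i\equiv\sigma}\varphi(i)=-\frac{k^2}4+k\bigl(g(\tau)-g(\sigma)\bigr),\qquad
\sum_{i\equiv\tau}\psi(i)=-\frac{k^2}4+k\bigl(g(\sigma)-g(\tau)\bigr).
\]
The indicator terms in~\eqref{eq:increments} therefore contribute exactly $k^2$ to $\Lambda$ for each clean block. Altogether,
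\[
\Lambda\geq k^2(k^3-\omega)-4\ell=K-O(k^4).
\]
By~\eqref{eq:by-parts}, $\Delta\geq K-O(k^4)$. Substituting this into~\eqref{eq:path-cost} and adding the cost of the link traversals proves~\eqref{eq:tight-goal}. Taking $k$ large enough in terms of $\varepsilon$ completes the proof.\qed

\end{document}
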